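\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\title{The sharp constant in the distribution of the minimal length of addition chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ell(n)$ be the minimal length of an addition chain for $n$, and put
$$
F(m,r):=\#\{n\in[2^m,2^{m+1}):\ell(n)\le m+r\}.
$$
De Koninck, Doyon and Verreault proved that $K_1^rm^r\le F(m,r)\le K_2^rm^r$ for $m^{0.9}<r\le cm/\log m$, where $c<\log2$. We remove the condition $r>m^{0.9}$ and find the optimal constant. There is an explicit number $\kappa\approx3.69$ such that
$$
F(m,r)=(\kappa+o(1))^rm^r\qquad(r\to\infty)
$$
uniformly for $r\le cm/\log m$, whenever $c<\frac12\log2$. The upper bound holds with no restriction on $r$. For $\frac12\log2\le c<\log2$, the lower bound holds with $(1-c/\log2)\kappa$ in place of $\kappa$.
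\end{abstract}

\section{Introduction}

An {\it addition chain} of length $k$ for $n$ is a list $1=a_0<a_1<\cdots<a_k=n$ in which every term after the first is the sum of two earlier terms, possibly equal. We write $\ell(n)$ for the least length of such a chain. For example, the chain $1,2,3,6,12,15$ shows that $\ell(15)\le5$, which is one step fewer than the binary method needs.

The study of $\ell(n)$ goes back to Scholz \cite{scholz}. In 1939, Brauer \cite{brauer} proved that $\ell(n)\sim\log_2n$. In 1960, Erd\H{o}s \cite{erdos} showed that almost all $n$ satisfy
$$
\ell(n)=\log_2n+(1+o(1))\frac{\log n}{\log\log n},
$$
and he asked for finer information on the distribution of $\ell(n)$. His lower bound was later sharpened by V.~V. and D.~V.~Kochergin \cite{kochergin}. Integers for which $\ell(n)$ is very close to $\log_2n$ have been studied by Knuth \cite{knuth}, Sch\"onhage \cite{schonhage} and Altman \cite{altman}, among others.

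The range between these two extremes is described by the counting function
$$
F(m,r):=\#\{n\in[2^m,2^{m+1}):\ell(n)\le m+r\}.
$$
Improving on their earlier work \cite{DDV1}, De Koninck, Doyon and Verreault \cite{DDV2} proved that for each $0<c<\log2$ there are constants $K_1,K_2>0$ with
\begin{equation}\label{old}
K_1^rm^r\le F(m,r)\le K_2^rm^r\qquad(m^{0.9}<r\le cm/\log m)
\end{equation}
for all large $m$. This determines $F(m,r)$ up to a factor $e^{O(r)}$. Here we extend \eqref{old} to all $r\ge1$, and for $c<\frac12\log2$ we determine $F(m,r)$ up to a factor $e^{o(r)}$.

To define our constant, write $p=(e^s-1)(e^y-1)$. For $t>0$, let ${\cal R}_t$ be the set of pairs $s,y\ge0$ such that
$$
p<1\qquad\mbox{and}\qquad e^{-s}+e^{-y}-\frac12-\frac1{2(1-p)^2}\ge e^{-t},
$$
and put
\begin{equation}\label{kappa}
A(t):=\iint_{{\cal R}_t}(1-p)\,ds\,dy,\qquad\frac1\kappa:=\sup_{t>0}A'(t).
\end{equation}
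Numerical integration gives $1/\kappa\approx0.271$, attained near $e^{-t}=0.53$, so that $\kappa\approx3.69$. The proofs do not use this numerical value.

\begin{theorem}\label{t1}
Let $0<c<\log2$. Put $\kappa_c=\kappa$ if $c<\frac12\log2$, and $\kappa_c=(1-c/\log2)\kappa$ otherwise. For every $0<\varepsilon<\kappa_c$ there is a constant $C$ such that
$$
C^{-1}(\kappa_c-\varepsilon)^rm^r\le F(m,r)\le C(\kappa+\varepsilon)^rm^r
$$
whenever $m\ge2$ and $1\le r\le cm/\log m$. The upper bound holds for all positive integers $m$ and $r$.
\end{theorem}

In particular, for $c<\frac12\log2$ we obtain
$$
\log F\left(m,\left\lfloor\frac{cm}{\log m}\right\rfloor\right)=cm+(c\log\kappa+o(1))\frac m{\log m},
$$
whereas \eqref{old} gives $cm+O_c(m/\log m)$. We expect the same formula for $\frac12\log2\le c<\log2$, but in that range we prove only the corresponding upper bound.

The upper bound has the following consequence for Erd\H{o}s' theorem. With an unspecified constant in the last term, it already follows from \cite{DDV2}.

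\begin{theorem}\label{t2}
For every $\varepsilon>0$, almost all integers $n$ satisfy
$$
\ell(n)\ge\log_2n+\frac{\log n}{\log\log n}-\left(\log\frac\kappa{\log2}+\varepsilon\right)\frac{\log n}{(\log\log n)^2}.
$$
\end{theorem}

The constant $\kappa$ is the growth rate of a family of trees, introduced in Section \ref{s2}. For the upper bound, we move the additions of a chain as early as possible and show that the result is almost one of these trees. This refines the left shift operation of \cite{DDV2}, and it uses Knuth's reduction of the graph of a chain \cite{knuth}. For the lower bound, we show that different trees give essentially different integers. As in \cite{DDV2}, we make some random choices and then decode the construction from its endpoint. Our decoder reads the leading digits first, which spares us the long runs of doublings that separate the phases in \cite{DDV2}.

We write $\log$ for the natural logarithm and $\log_2$ for the logarithm to base $2$. Implied constants may depend on parameters that have been declared fixed.

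\section{Schemes and the constant \texorpdfstring{$\kappa$}{kappa}}\label{s2}

We regard an addition chain as a program with one register $X$, initially equal to $1$. Its instructions, other than doublings, are called {\it letters}. Letters communicate through {\it ports}: an {\it outlet} emits a number and an {\it inlet} absorbs one.

\begin{definition}
There are three kinds of letters.
\begin{itemize}
\item A {\it receiver} has one inlet, and adds the number it absorbs to $X$.
\item A {\it bush} is fed with a number. It is either a single outlet, which emits that number, or a {\it node} carrying a nonempty set of inlets and a set of at least two smaller bushes. The node adds the numbers at its inlets to the number it is fed, and feeds the sum to each smaller bush. As a letter, a bush is fed with $X$ at a point called its {\it foot}, and it leaves $X$ unchanged.
\item A {\it diamond} is an unordered pair of {\it branches}, not both empty. A nonempty branch is a word in receivers and bushes that begins with a receiver and ends with a bush. Each branch is run on its own copy of $X$, and $X$ is then replaced by the sum of the two results.
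\end{itemize}
In any word, two adjacent receivers commute, and so do two adjacent bushes. We identify words accordingly. A {\it cluster} is a word in the three kinds of letters. One of its letters is {\it leading} if it can be commuted to the front, and it {\it heads} the cluster if it is the only leading letter.
\end{definition}

\begin{definition}
A {\it scheme} consists of possibly empty clusters $C_0,\ldots,C_M$, with one doubling of $X$ between consecutive clusters, together with {\it wires} matching the outlets to the inlets. The computation must be acyclic, and no wire may lead to an earlier cluster. We call $i$ the {\it position} of $C_i$. The {\it value} of the scheme is the final content of $X$.
\end{definition}

Each doubling, diamond or wire costs one addition. For example, wire an outlet in $C_0$ to a receiver in $C_i$. Follow this receiver by an outlet, and wire it to a receiver in $C_{i+j}$. The value is $(2^i+1)(2^j+1)$. If the two letters of $C_i$ are placed on a branch of a diamond, the value becomes $2^{i+j+1}+2^j+2^i+1$. Both families occur in Knuth's description of the integers with $\ell(n)=\lfloor\log_2n\rfloor+2$.

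Give weight $x$ to each outlet and weight $y$ to each inlet. The exponential generating functions $s$, $q$ and $W$ of bushes, diamonds and clusters satisfy
\begin{equation}\label{system}
\begin{aligned}
s&=x+(e^y-1)(e^s-1-s),&\qquad p&=(e^s-1)(e^y-1),\\
q&=\frac12\left(\frac1{(1-p)^2}-1\right),&W&=\frac1{e^{-s}+e^{-y}-1-q}.
\end{aligned}
\end{equation}
Indeed, branches are counted by $1/(1-p)$, and arbitrary words in receivers and bushes by $e^se^y/(1-p)=1/(e^{-s}+e^{-y}-1)$. We put $H(x,y)=\log W(x,y)$.

\begin{lemma}\label{gf}
The series $H_x$ (respectively $H_y$) counts the clusters with a distinguished outlet (respectively inlet), of weight one, lying in a letter that heads the cluster. For each $t>0$, the equation $H=t$ defines a curve from $(t,0)$ to $(0,t)$ inside the domain of convergence, and along this curve
\begin{equation}\label{time}
\int_0^t\frac{dy}{H_x}=A'(t).
\end{equation}
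The function $A$ is analytic and bounded on $(0,\infty)$, and $\kappa\ge2$.
\end{lemma}

\begin{proof}
The clusters with no leading bush are counted by $e^{-s}W$, and those with no leading receiver by $e^{-y}W$. The first claim therefore follows from the identity $dH=W(e^{-s}ds+e^{-y}dy+dq)$.

Now use $(s,y)$ as coordinates, so that $\partial x/\partial s=1-p$. When $p<1$, convexity shows that $s$ is the least nonnegative solution of the first equation in \eqref{system}. Hence all our series converge where $p<1$ and $e^{-s}+e^{-y}-1-q>0$. The last expression is strictly decreasing in $s$ and in $y$. So for each $y\in[0,t]$ it equals $e^{-t}$ for exactly one $s\ge0$, which depends analytically on $(y,t)$.

Thus $A(t)$ is the area under the curve $H=t$ in the $(x,y)$ plane. This gives analyticity and \eqref{time}. The region $p<1$ has finite area, so $A$ is bounded. Finally, $H_x(x,y)\ge H_x(0,y)=e^{2y}$, so that $A'(t)\le1/2$.
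\end{proof}

\begin{definition}
A {\it rigid tree} of size $k$ is a scheme with clusters $C_0,\ldots,C_k$ and $k$ wires, such that
\begin{itemize}
\item the wires form a tree on the clusters, whose {\it root} $C_0$ is a single outlet;
\item in every other cluster, the port leading towards the root lies in a letter that heads the cluster.
\end{itemize}
We denote by $T_k$ the number of rigid trees of size $k$.
\end{definition}

\begin{lemma}\label{trees}
For all large $Y$ there is an integer $k\in[Y,2Y]$ with $T_k\ge k!\,\kappa^k/k^2$.
\end{lemma}

\begin{proof}
Put $T(z)=\sum_{k\ge1}T_kz^k/k!$. Place the root at $0$, and integrate over the positions of the other clusters in $[0,1]$, with a factor $z$ for each wire. Let $x(\xi)$ and $y(\xi)$ be the total weights of the subtrees that can hang from an outlet and from an inlet at position $\xi$. Then $T(z)=x(0)$, and Lemma \ref{gf} gives
\begin{equation}\label{ode}
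x(\xi)=z\int_\xi^1H_y(x,y),\qquad y(\xi)=z\int_0^\xi H_x(x,y).
\end{equation}
For small $z>0$, iteration of \eqref{ode} from $x=y=0$ stays bounded, so these series converge. The function $H(x(\xi),y(\xi))$ has derivative zero and equals $T(z)$ at $\xi=0$. Since $y'=zH_x$, it follows from \eqref{time} that
$$
A'(T(z))=z.
$$
By analytic continuation this holds on $(0,R)$, where $R$ is the radius of convergence of $T$. In particular $R\le1/\kappa$, and $A'$ increases on $(0,T(R^-))$. As $A$ is bounded, $t_0=T(R^-)$ is finite.

By Pringsheim's theorem, $T$ is singular at $R$, so $A''(t_0)=0$. Hence $T'(z)\sim C_1(1-z/R)^{-\alpha}$ as $z\to R^-$, for some $C_1>0$ and $\alpha\in[1/2,1)$. For a series with nonnegative coefficients, Karamata's theorem \cite[XIII.5]{feller} turns this into
$$
\sum_{k\le Y}k\,\frac{T_k}{k!}R^k\sim C_2Y^\alpha\qquad(C_2>0).
$$
Subtracting the sums up to $2Y$ and up to $Y$ proves the lemma.
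\end{proof}

Without nodes and diamonds, the same computation gives $T=z(1+e^T)/2$. This is the equation that enumerates alternating trees \cite{PS}.

\section{Proving the upper bound in Theorem \ref{t1}}

Since $F(m,r)\le2^m$ and $\kappa\ge2$, we may assume that $m$ is large and that $r\le m/\log_2m$. Let $n$ be counted by $F(m,r)$. Append a doubling to a shortest chain for $n$ to get $1=a_0<\cdots<a_L=2n$, and fix representations
$$
a_j=a_{u(j)}+a_{v(j)},\qquad u(j)\ge v(j).
$$
The {\it cost} of step $j$ is $1-\log_2(a_j/a_{j-1})\ge0$. The costs add up to at most $r$.

Put $\delta=(\log m)^{-2}$. As in \cite{DDV2}, step $j$ is {\it small} if $a_j<(1+\delta)a_{j-1}$. We call the other steps {\it big}, together with the index $0$. Let $f$ be the number of small steps. Let $b_0$ be the number of pairs of consecutive big steps $i<j$ with $v(j)<i$.

\begin{lemma}\label{cost}
We have $(1-2\delta)f+b_0/5\le r$.
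\end{lemma}

\begin{proof}
A small step costs at least $1-2\delta$. For a pair counted by $b_0$ we have $a_j\le a_{j-1}+a_{i-1}$, so that
$$
\frac{a_i}{a_{i-1}}\cdot\frac{a_j}{a_{j-1}}\le\frac{a_i}{a_{i-1}}+\frac{a_i}{a_{j-1}}\le3.
$$
These two steps together cost at least $2-\log_23>2/5$, and each big step lies in at most two pairs.
\end{proof}

To describe an arbitrary chain, we allow two irregularities in a scheme. A {\it break} is a letter with two inlets which replaces $X$ by the sum of the numbers absorbed. It commutes with nothing. An {\it idle} outlet is an outlet with no wire. Put $P=\lceil\log^5m\rceil$ and $M_0=m+r+1$.

\begin{lemma}\label{convert}
The integer $2n$ is the value of a scheme with at most $M_0$ doublings, with $b$ breaks and with at most $2b$ idle outlets. Its wires can be divided into $g$ {\rm ordinary} wires and at most $2b$ {\rm short} wires, in such a way that
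\begin{equation}\label{budget}
g+b/5\le r+O(r/\log^2m).
\end{equation}
Each short wire passes over fewer than $P$ doublings and ends at a break. Its inlet is one of the first $P$ inlets of short wires that follow the letter where it starts.
\end{lemma}

\begin{proof}
Call $u(j)$ the {\it parent} of a small step $j$. We say that $j$ {\it descends} from $i$ if $i$ is reached from $j$ by passing zero or more times from a small step to its parent. The {\it depth} of a small step is the number of passages needed to reach a big step. Put $P_0=\lceil\log^2m\rceil$, and mark the small steps whose depth lies in the least frequent residue class modulo $P_0$. There are $f_1\le f/P_0$ such steps. Every step now descends from a big or marked step in at most $P_0$ passages.

Let $i<j$ be consecutive big steps. Call $j$ {\it regular} if no step between $i$ and $j$ is marked, and both $u(j)$ and $v(j)$ descend from $i$. Suppose that $j$ is not regular, although $v(j)\ge i$ and no step between them is marked. Then some step between $i$ and $j$ has its parent before $i$, and we mark one such step. Let $f_2$ be the number of these further marks.

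Every marked step and every irregular big step becomes a break, so that $b\le b_0+2f_1+2f_2$. If $j$ is regular, the two lines of descent from $i$ to $u(j)$ and $v(j)$ have a common part and then separate. We turn their small steps into receivers. The common part is placed after $i$, and the two remaining parts become the branches of a provisional diamond computing $a_j$. All other steps are called {\it side steps}. Each time a term computed in the register is needed by an inlet or a side step, we put a foot just after that term.

We now tidy up, without changing the value.
\begin{enumerate}
\item Delete unused side steps. If a side step is used only once, by a receiver or another side step, pass its summands directly to that user. A receiver then splits into several receivers. If a side step is used only once, by a break, give it an idle outlet.
\item Move the feet at the start of a branch in front of its diamond, and move the receivers at the end of a branch behind it. A diamond with two empty branches becomes a doubling.
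\item Treat the side steps in increasing order. Make each one a node, fed by the summand that comes from the latest foot, and supply its other summands by wires.
\end{enumerate}
A foot on which a step depends belongs to an earlier term of the chain. Together with the choice in 3, this shows that no wire leads to an earlier cluster.

Declare short the wires into all breaks other than the first $f_1$ marked steps. Each unmarked small step accounts for at most one wire, so $g\le f+f_1-f_2$. Now \eqref{budget} follows from Lemma \ref{cost}.

Finally, let $j$ be a break with short wires. We claim that $a_{u(j)}\le a_j/(1+\delta)$. This is clear if $j$ is big, and otherwise a big step lies between $u(j)$ and $j$. So both summands of $a_j$ are at least $\delta a_j/2$. Each summand therefore descends from a big or marked step $i$ with $a_i\ge2^{-P_0-1}\delta a_j$, and by 3 its outlet lies after step $i$. There are only $O(P_0/\delta)=O(\log^4m)$ big steps between $i$ and $j$. At most one of the $f_2$ further marks lies between two consecutive big steps. This proves the last two assertions.
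\end{proof}

Next we move letters to the left.

\begin{lemma}\label{span}
The scheme in Lemma \ref{convert} can be chosen so that some of its wires form a spanning tree on $C_0$ and the nonempty clusters, with the following property. Call the other wires {\rm cut}, and call the port of a cluster that leads towards $C_0$ its {\rm entrance}. Then every cluster other than $C_0$ that meets no cut wire is headed by the letter containing its entrance.
\end{lemma}

\begin{proof}
The wires divide the letters into connected components. Let ${\cal G}$ be a nonempty union of components that does not meet $C_0$. Suppose that in every cluster the letters of ${\cal G}$ can all be commuted to the front. Then we move them across the preceding doubling. This halves all numbers computed in ${\cal G}$ and changes no number in any other letter. It preserves the value and all the conclusions of Lemma \ref{convert}. We repeat such moves until none is possible.

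We now explore the components one at a time, starting with those that meet $C_0$. Within a component, we traverse each wire from a letter already reached. A wire belongs to the tree if it leads to a cluster not yet visited.

At any later stage, the union of the unexplored components cannot be moved. So one of its letters lies in a visited cluster and is not leading there. We explore the next component starting from that letter. If a cluster other than $C_0$ meets no cut wire, then each of its letters except the one containing the entrance has served as such a starting point. None of these letters is leading.
\end{proof}

Fix $0<z<1/\kappa$, and let $\eta>0$ be small. We describe the scheme recursively along the spanning tree. The {\it description} of a cluster gives its word, with a factor $\eta$ in the weight for each break. It also gives the following information at each port other than the entrance.
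\begin{itemize}
\item At an ordinary tree wire, we give the position and description of the child, with a factor $z/M_0$.
\item At a short tree wire, we give the same information, with a factor $\eta/P$.
\item At the outlet of a short cut wire, we say which of the $P$ possible inlets it leads to, with a factor $\eta/P$.
\item At any other port, we say only whether it is idle, on an ordinary cut wire or on a short cut wire, with a factor $\eta$.
\end{itemize}
Ports of the last three types are called {\it exceptional}.

\begin{lemma}\label{weight}
If $\eta$ is small enough in terms of $z$, and $m$ is large, then the total weight of all descriptions of $C_0$ is bounded in terms of $z$.
\end{lemma}

\begin{proof}
Choose $t$ with $A'(t)>z$. By \eqref{time}, the flow $x'=-zH_y$, $y'=zH_x$ needs time greater than $1$ to traverse the curve $H=t$. An interior arc of the curve therefore gives functions on $[0,1]$ with
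\begin{equation}\label{super}
x(\xi)=x(1)+z\int_\xi^1H_y,\qquad y(\xi)=y(0)+z\int_0^\xi H_x,\qquad x(1),\,y(0)>0.
\end{equation}
Let $C_3$ exceed by $1$ the maximum of $H_x$ and $H_y$ on the curve. We prove two bounds by induction on the height of the subtrees allowed. First, the descriptions of a child at a given position, entered through a given kind of port, have total weight at most $C_3$. Second, the information at an outlet or inlet at position $i$, when it lies on an ordinary tree wire, has total weight at most $x(i/M_0)$ or $y(i/M_0)$ respectively.

Consider a cluster at position $i$ whose entrance is an inlet. If it has no break and no exceptional port, it is headed by the letter containing its entrance. Its other ports lead to distinct children, so the members of each set occurring in its word are distinct. By Lemma \ref{gf}, such descriptions have total weight at most $H_y(x(i/M_0),y(i/M_0))$.

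By the induction hypothesis, the information at an exceptional port has total weight $O(\eta)$. To bound the remaining descriptions, we list in some order those members of each set that contain an exceptional port. This replaces a factor $e^u$ by $e^u/(1-u')$, where $u'$ is the weight of such members. Together with the breaks, it perturbs \eqref{system} analytically, by terms that vanish at $\eta=0$. On our compact curve we have $p<1$ and $1/W>0$. By the implicit function theorem, $W$ and its first derivatives increase by $O(\eta)$. Hence the descriptions with a break or an exceptional port have total weight $O(\eta)$, wherever the entrance lies.

This proves the first bound. Summing over the position of the child, the weight at an outlet at position $i$ is at most
$$
z\int_{i/M_0}^1H_y+O(\eta)+O(1/m)\le x(i/M_0),
$$
by \eqref{super}. The same argument applies with inlets and outlets exchanged, which completes the induction. The descriptions of $C_0$ then have total weight at most $e^t+O(\eta)$.
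\end{proof}

We can now complete the proof of the upper bound. A description with $j$ ordinary cut wires arises from at most $j!$ schemes, up to final doublings. Since $n\in[2^m,2^{m+1})$ is determined by its odd part, the description accounts for at most $j!$ integers. We share its weight equally among them. As $j=O(r)=o(m)$, each integer receives at least
$$
\left(\frac z{M_0}\right)^{g-j}\frac{\eta^{2j}}{j!}\left(\frac\eta P\right)^{O(b)}\ge\left(\frac z{M_0}\right)^{g+b/5}.
$$
By \eqref{budget} and Lemma \ref{weight}, we have $F(m,r)=O\big((M_0/z)^{r+O(r/\log^2m)}\big)$. Since $M_0\sim m$ and $z$ may be taken arbitrarily close to $1/\kappa$, this proves the upper bound in Theorem \ref{t1}.

Taking $r=\lfloor m\log2/(\log m+\log\kappa+\varepsilon/2)\rfloor$, we find that $F(m,r)=o(2^m)$. Theorem \ref{t2} follows on substituting $m=\log n/\log2+O(1)$.

\section{Proving the lower bound in Theorem \ref{t1}}

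Put $\theta=c/\log2$, so that $r\le\theta m/\log_2m$. Fix $\mu\in(0,1)$, with $\mu\ge1/2$ if $\theta<1/2$ and with $\mu<1-\theta$ otherwise. For bounded $r$, the binary method gives $F(m,r)\ge\binom mr$, which suffices. It remains to prove that
\begin{equation}\label{goal}
F(m,r)\ge(\mu\kappa m)^re^{-o(r)}\qquad(r\to\infty),
\end{equation}
uniformly in $m$. Throughout this section, $\varepsilon>0$ is a fixed number, small in terms of $\theta$ and $\mu$.

The proof has two stages. In Parts 1--4 we construct enough schemes and show that each is determined by certain local data. In Parts 5--8 we read these data from the value of the scheme.

\vskip 10pt
\noindent{\bf Part 1. The setup}

Put $\lambda=\log r$, and choose $k\in[\lambda^2,2\lambda^2]$ by Lemma \ref{trees}. We use $N$ rigid trees of size $k$, spread over $K\sim r/\lambda^4$ segments. With $B$ a large absolute constant, we choose $N$, $K$ and two further parameters $G$, $w$ according to three cases.
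\begin{itemize}
\item[(I)] If $r\le m^{1/4}$, take $N=\lfloor(r-r/\lambda^4)/k\rfloor$, $G=K=r-Nk$ and $w=m/r^2$.
\item[(II)] If $m^{1/4}<r\le m/\lambda^B$, take $N=\lfloor(r-r/\lambda^2)/k\rfloor$, $G=K$ and $w=\lambda^{10}$.
\item[(III)] If $r>m/\lambda^B$, take $N$ and $w$ as in (II), and take $K=\lfloor\lambda^B\rfloor G$ with $G$ an integer.
\end{itemize}
Put $D=\lfloor m/K\rfloor$, so that $D\ge\lambda^5/2$.

Segment $j$ begins with $\lfloor D-D/\sqrt\lambda\rfloor$ {\it sites}. Each site may hold a cluster and is followed by a doubling. The segment ends with {\it gate} $j$, which uses the binary method to multiply $X$ by an integer $2^{g_j}u_j$, where $1\le u_j\le1+1/(2K)$. Before the gate we insert enough doublings to bring the total number of doublings and diamonds in the segment to $D$, counting the $g_j$ doublings of the gate. This will be possible, because $g_j$ and the number of diamonds will both be at most $D/(2\sqrt\lambda)$. We call the start of the program gate $0$, and we end it with $m-KD$ doublings.

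We place the $N$ trees at the sites, preserving the order of the clusters in each tree. The roots go to the first sites of segments $j\le K/\lambda$, which they may share. The other clusters go to distinct sites in segments $K/\lambda<j\le\mu K$. We still call the resulting program a scheme.

\vskip 10pt
\noindent{\bf Part 2. Chords and atoms}

Let $\Theta$ be the directed graph whose vertices are the nonempty clusters and the nodes, and whose edges are the wires and the connections that feed the nodes. It is a forest. A {\it chord} is a directed path in $\Theta$ from one cluster to another whose interior vertices are nodes. It thus runs from a foot to a receiver. A chord, or a succession of two chords meeting at a cluster, is determined by its first and last clusters.

The {\it level} of a foot is the number of doublings and diamonds completed before it. The level of a receiver is the number begun before it. The {\it length} $|e|$ of a chord $e$ is the difference between the levels of its ends. Its {\it address} is the pair $(i,j)$ of segments containing its ends, and its {\it weight} is
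$$
\psi(e)=\frac{2^{-|e|}}{u_i\cdots u_{j-1}}.
$$
Put $\chi(e,e')=2$ if the receiver of $e$ precedes the foot of $e'$ on the same branch of a diamond. Put $\chi(e,e')=1$ if it lies in an earlier letter, and $\chi(e,e')=0$ otherwise. The value $n$ of the scheme is the number of paths through the computation. Sorting these paths by the chords they use, we get
\begin{equation}\label{paths}
n=2^mu_1\cdots u_K\,V,\qquad V=\sum_{t\ge0}\ \sum_{e_1,\ldots,e_t}\ \prod_{i\le t}\psi(e_i)\prod_{i<t}\chi(e_i,e_{i+1}).
\end{equation}

The addresses determine $\chi(e,e')$ unless $e$ ends in the segment where $e'$ starts. In that case we call $(e,e')$ a {\it pair}. Its length is $|e|+|e'|$, its address consists of its first and last segments, and its weight is $\chi(e,e')\psi(e)\psi(e')$, which may be zero. An {\it atom} is a chord or a pair. The {\it record} of a chord consists of its address and length. The record of a pair consists of the records of its two chords and the value of $\chi$. The {\it address graph} has the segments as vertices and one edge for each chord.

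\vskip 10pt
\noindent{\bf Part 3. Choosing the schemes}

\begin{lemma}\label{family}
Put $\Lambda=\lambda^9$. There is a set $\Omega$ of at least $(\mu\kappa m)^{Nk}e^{-o(r)}$ schemes, each with the following properties.
\begin{itemize}
\item[\rm(a)] The address graph has degrees at most $\Lambda$ and no multiple edges. Each of its $4$-cycles comes from a single rigid tree.
\item[\rm(b)] Every chord has length greater than $w$. If two distinct atoms start at most $G$ segments apart, or end at most $G$ segments apart, then their lengths differ by more than $w$.
\item[\rm(c)] If $\mu\ge1/2$, then for each $x\le K/2$ the first $x$ and last $x$ segments together hold at most $(2x/K+\varepsilon)r$ nonempty clusters.
\end{itemize}
\end{lemma}

\begin{proof}
We insert the trees one at a time. Call a segment {\it open} if it has degree at most $\Lambda/2$ and holds at most $D/(4\sqrt\lambda)$ diamonds. There are never more than $rk$ chords or $r$ diamonds. So the first condition excludes $O(K/\lambda^3)$ segments. The second excludes $O(K/\sqrt\lambda)$ segments, none of them reserved for roots.

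Take any rigid tree of size $k$. Put its root in a random open segment among those allowed. Put its other clusters on a random $k$-subset of the $(\mu-o(1))m$ free allowed sites in open segments. The joint distribution of any four clusters is at most $\lambda^{O(1)}$ times the product of the corresponding uniform distributions. All such exponents in this proof are independent of $B$.

Except with probability $\lambda^{O(1)}(w/m+1/K)=o(1)$, the new clusters are more than $3w$ levels apart, and their segments are at distance greater than $3$ in the old address graph. This preserves (a), because a $4$-cycle with both old and new edges would contain an old path between two new clusters.

For (b), we use the {\it nominal} levels that the sites would have if there were no diamonds. These differ from the true levels by at most $\Lambda$. So it suffices to maintain (b) for nominal lengths, with $2w$ in place of $w$.

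A new atom consists of a path of new chords from a cluster $U$ to a cluster $U'$, possibly preceded or followed by an old chord. Its nominal length is $y'-y$. Here $y$ is the level of $U$ minus the length of the preceding old chord, if any, and $y'$ is the level of $U'$ plus the length of the following old chord, if any. A given $y$ arises from only $O(\Lambda)$ choices of the site of $U$ and the old chord, since that chord must start within two segments of level $y$. The same holds for $y'$. Hence the probability that some new atom has $y$ and $y'$ in given intervals $J$ and $J'$ is at most $\lambda^{O(1)}(|J|+D)|J'|/m^2$. The term $D$ allows for $U$ being the root.

There are three ways for (b) to fail.
\begin{enumerate}
\item A new atom conflicts with one of the at most $K\Lambda^2$ old atoms. This confines $y$ to an interval of length $O(GD)$, and then $y'$ to an interval of length $O(w)$. Summing first over $y$, we find a total probability of at most $\lambda^{O(1)}Gw/m$. This is $o(1)$ in all three cases if $B$ is large.
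\item Two new atoms with different pairs $(U,U')$ conflict. One of the four clusters involved occurs only once. Fixing the others and their old chords confines its $y$ or $y'$ to an interval of length $O(w)$. The probability is at most $\lambda^{O(1)}(w+D)/m=o(1)$.
\item Two new atoms with the same pair $(U,U')$ conflict. Their new parts coincide. Since (b) holds for the old chords, one atom must be preceded and the other followed by an old chord, and these two chords must have lengths within $2w$. By (b) there are $O(K\Lambda\cdot K/G)$ such choices of two old chords. Each has probability at most $\lambda^{O(1)}/K^2$, so the total is $\lambda^{O(1)}/G=o(1)$.
\end{enumerate}
Thus each insertion can be made in at least $\frac12T_k((\mu-o(1))m)^k/k!$ ways. A scheme arises from at most $N!=e^{o(r)}$ sequences of insertions, and the required count follows from the choice of $k$.

Finally, if $\mu\ge1/2$, the segments in (c) contain a proportion at most $2x/K+o(1)$ of the allowed sites. By the binomial tail bound, the placements violating (c) number at most $(KT_k(\mu m)^k/k!)^Ne^{-c'r}$, for some $c'=c'(\varepsilon)>0$. This is negligible compared with the number constructed, so we discard them.
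\end{proof}

\vskip 10pt
\noindent{\bf Part 4. Recovering a scheme from its atoms}

\begin{lemma}\label{unique}
A scheme in $\Omega$ is determined by the records of its atoms.
\end{lemma}

\begin{proof}
We first recover the nodes. A {\it rectangle} is a set $I\times J$ of addresses of chords, with $|I|,|J|\ge2$. The chords through a node form a rectangle. Conversely, by (a), the chords of a rectangle lie in one rigid tree.

Two of these chords, with addresses $(i,j)$ and $(i',j')$ where $i\ne i'$ and $j\ne j'$, must meet in $\Theta$. Otherwise the path joining them would be traversed in opposite directions by the chords $(i,j')$ and $(i',j)$. They meet at a node, and all four chords pass through it. Pairwise intersecting paths in a tree have a common vertex, so all chords of the rectangle pass through one node.

A node has at least two incoming and two outgoing edges. Hence, given any other node, some chord passes through the first and avoids the second. It follows that the nodes correspond bijectively to the maximal rectangles. Along a chord, the nodes are ordered by inclusion of the sets $I$. So the records determine all nodes, feet and receivers, and all connections between them.

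They also determine $\chi$ for every receiver and every foot. The nonempty branches are the connected components of the relation $\chi=2$. Two branches form a diamond exactly when $\chi$ vanishes between them in both directions. The order of any two noncommuting letters is likewise read from $\chi$.

Now let $\omega,\omega'\in\Omega$ have the same records. For each foot or receiver, let $\Delta$ be its level in $\omega'$ minus its level in $\omega$. Then $\Delta$ agrees at the two ends of a chord and is constant on each diamond. So $\Delta$ is defined on the letters of $\omega$, and it agrees on letters joined by a wire. It vanishes at the roots, whose levels are determined by their segments.

We claim that $\Delta\ge0$, by induction along each rigid tree of $\omega$. The letter heading a cluster is joined by a wire to the parent cluster. Any other letter immediately follows, up to commutation, a letter with which it does not commute. In $\omega'$ these two letters come in the same order and cannot be any closer. So $\Delta$ is at least as large on the second as on the first, which proves the claim.

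By symmetry $\Delta=0$, and the two schemes have the same words. Their bushes agree as well, since a node is fed along the chord through it that starts latest.
\end{proof}

\vskip 10pt
\noindent{\bf Part 5. Choosing the gates and settling the first two cases}

We choose the gates so that atoms with different addresses cannot nearly cancel. More precisely, we want
\begin{equation}\label{gate}
\left|\sum_t\frac{c_t}{u_{i_t}\cdots u_{j_t-1}}\right|\ge2^{-v}\max_t|c_t|
\end{equation}
for distinct addresses $(i_t,j_t)$, with $v\le w/50$.

In case (I), take $u_j=1+2^{-g_j}$, where $w/100\le g_1<\cdots<g_K\le3w/200$. A product of distinct $u_j$ equals $1+\sum2^{-g_j}+O(2^{-w/50})$. Hence \eqref{gate} holds with $v=w/50$ when there is one term, and when there are two terms whose coefficients are, up to sign, powers of $2$.

In cases (II) and (III), we arrange \eqref{gate} with $2^v=m^{O(1)}$ for all sums of at most four terms whose coefficients have the form $\chi2^{-a}-\chi'2^{-a'}$, with $\chi,\chi'\in\{0,1,2\}$ and $0\le a,a'\le2m$. There are at most $m^{17}$ such sums. Take $g_j=\lceil20\log_2m\rceil$, and choose the $u_j$ independently and uniformly among their allowed values.

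The intervals $[i_t,j_t)$ of a given sum are unions of at most seven disjoint intervals. Clear denominators, and fix all variables except one in each of these intervals. Rescale the remaining variables to $[0,1]$, where they range over a grid of mesh less than $\tau=m^{-18}$. We obtain a multilinear polynomial with a coefficient of size at least $m^{-O(1)}\max|c_t|$. By induction on $d$, a multilinear polynomial in $d$ such variables with a coefficient of size at least $1$ has absolute value below $\tau^d$ with probability $O_d(\tau)$. A union bound now gives suitable gates.

We say that an atom with address $(i,j)$ {\it crosses} gate $x$ if $i\le x<j$. Let $L_i$ and $R_j$ be the parts of the sum $V$ in \eqref{paths} that use only chords before gate $i$ and only chords after gate $j$, respectively. Given two schemes, we now write $\Delta$ for the difference between the values of a quantity on them. Let $\Phi(i,j)$ be this difference for the total weight of the atoms lying before gate $i$ or after gate $j$.

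\begin{lemma}\label{first}
Let $\omega,\omega'\in\Omega$ have the same records for the atoms of length less than $h$ that do not cross gate $x$. Then, for $i\le x\le j$,
\begin{equation}\label{linear}
\Delta(L_iR_j)=\Phi(i,j)+O(2^{-h-w/2}),\qquad\Phi(i,j)=O(m^22^{-h}).
\end{equation}
Suppose also that $i-G\le i'\le i$ and $\max(x,j-G)\le j'\le j$, with $j'=j$ in case {\rm(I)}. If the records differ in an atom of length $h$ that ends in $(i',i]$ or starts in $(j',j]$, then
\begin{equation}\label{apart}
|\Phi(i,j)-\Phi(i',j')|\ge2^{-h-v-2}.
\end{equation}
\end{lemma}

\begin{proof}
A scheme has at most $m^2$ atoms, and every chord has weight at most $2^{-w}$. A term of $L_i$ or $R_j$ that is not common to the two schemes contains an atom of length at least $h$. The terms that contain such an atom and at least one further chord add up to $O(m^42^{-h-w})$. Since $L_i,R_j=1+O(m^22^{-w})$, this proves \eqref{linear}.

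The difference in \eqref{apart} involves only atoms that end in $(i',i]$ or start in $(j',j]$. Those longer than $h+w/2$ contribute $O(m^22^{-h-w/2})$. By (b), each scheme has at most one atom of each of the two kinds with length in $[h,h+w/2]$.

Consider the kind in which the records differ. If one of these atoms is a pair, its chords are shorter than $h$. It is then a pair in both schemes, with different values of $\chi$. Otherwise we have a chord of length $h$ in one scheme, and in the other at most one chord, with a different address or length. In either case some address has a coefficient of size at least $2^{-h-1}$, and \eqref{apart} follows from \eqref{gate}.
\end{proof}

In cases (I) and (II) we have $G=K$. Take $x=i=j'=j=K$ and $i'=0$, and let $h$ be the least length at which the records differ. Lemmas \ref{unique} and \ref{first} show that distinct schemes in $\Omega$ have distinct values. These lie in $[2^m,2^{m+1})$, since $u_1\cdots u_K\le e^{1/2}$ and $1\le V=1+o(1)$.

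In case (II), each value has a chain of length $m+Nk+O(K\lambda)\le m+r$. As $m^{r-Nk}=e^{o(r)}$, we obtain \eqref{goal}.

In case (I), the length is at most $m+Nk+K=m+r$. Moreover $n/2^m=1+\sum_j2^{-g_j}+O(2^{-w/50})$, so $n$ determines the $g_j$. There are at least $(m/(300r^3))^K=m^Ke^{-o(r)}$ choices for them, and \eqref{goal} follows again.

\vskip 10pt
\noindent{\bf Part 6. Adding random markers}

From now on we are in case (III), where $D=\lambda^{O(1)}$ and $\lambda\sim\log m$. The atoms are now too crowded to be read off one at a time. We therefore send random multiples of them to lower digits, where there may be more room. This is a form of universal hashing \cite{CW}. Its analysis, one window of digits at a time, is in the spirit of the local entropy averages of Hochman and Shmerkin \cite{HS}.

Put $\beta=\lambda^{2B+4}/K$. Fix a set ${\cal A}$ of integers in $[G,K]$ such that
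\begin{equation}\label{uniform}
\left|\sum_{d\in{\cal I}}({\bf1}_{\cal A}(d)-\beta)e^{2\pi id\xi}\right|=O\big(\sqrt{\beta K\lambda}\big)
\end{equation}
for every interval ${\cal I}\subset[G,K]$ and every real $\xi$. A random set of density $\beta$ has this property, by Bernstein's inequality and a union bound over ${\cal I}$ and over the multiples $\xi$ of $K^{-2}$ (compare \cite{AR}).

Consider all pairs of gates $(i,i+d)$ with $d\in{\cal A}$ and with $i$ or $i+d$ divisible by $G$. For each of them we add a {\it marker}. It takes the content of $X$ after gate $i$, multiplies it by an integer {\it seed} $0\le\sigma_{i,d}<2^D$, and adds the result to $X$ at gate $i+d$. At a gate, the multiplication comes first, then the arriving markers, then the departing ones. The markers cost $\lambda^{O(1)}$ additions in all, so the chains still have length at most $m+r$.

In \eqref{paths}, a marker acts as one more chord, common to all schemes, with weight $\sigma_{i,d}2^{-dD}/(u_{i+1}\cdots u_{i+d})\le2^{-w}$. Its values of $\chi$ are determined by addresses, and we do not count it in any atom. Lemma \ref{first} remains valid with the same proof, for all values of the seeds, and $\Phi$ does not depend on the seeds. The sum $V$ is affine in each seed, with
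\begin{equation}\label{slope}
\frac{\partial V}{\partial\sigma_{i,d}}=\frac{2^{-dD}}{u_{i+1}\cdots u_{i+d}}\,L_iR_{i+d}.
\end{equation}
We choose the seeds and $\omega\in\Omega$ independently and uniformly at random.

\vskip 10pt
\noindent{\bf Part 7. Decoding the atoms on either side of a gate}

\begin{lemma}\label{decode}
Let $x$ be a multiple of $G$. Let ${\cal K}$ be a function on $\Omega$ that does not depend on the seeds and takes no value more than $2^{\rho m}$ times. Assume that $\rho+\varepsilon\le1-x/K$ and, unless $x\ge\mu K$, that $\rho+\varepsilon\le x/K$. Then the seeds, $V(\omega)$ and ${\cal K}(\omega)$ determine a list of $e^{o(r)}$ candidates for the set of records of the atoms of $\omega$ not crossing gate $x$. This list contains the correct set with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let ${\cal P}_h$ consist of ${\cal K}$ and the records of the atoms of length less than $h$ that do not cross $x$. Divide the segments into {\it blocks} $I=(i-G,i]$ with $G\mid i$. If $I$ lies before $x$, let $Q_{h,I}$ be the record of the atom of length $h$ ending in $I$, if there is one. If $I$ lies after $x$, use the atom starting in $I$ instead. When $x\ge\mu K$, the latter blocks hold no atoms and we ignore them. By (b), $Q_{h,I}$ takes $m^{O(1)}$ values.

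Given $V$ and ${\cal P}_h$, we guess that $Q_{h,I}$ has its most frequent value among the schemes consistent with these data. We show that, with probability $1-o(1)$, only $O(r/\lambda^3)$ guesses are wrong when the true ${\cal P}_h$ is supplied. Running through $h$ in increasing order and trying all possible corrections then gives a list of size $m^{O(r/\lambda^3)}=e^{o(r)}$.

For a block $I=(i-G,i]$ before $x$, put ${\cal I}=[x-i+G,K-i]$. To each $d\in{\cal A}\cap{\cal I}$ we associate the two markers of span $d$ that start at gates $i-G$ and $i$. For a block after $x$, put ${\cal I}=[i-x,i-G]$, and use the two markers that end at these gates. In both cases the two markers start at or before $x$ and end at or after $x$. Moreover $|{\cal I}|\ge(\rho+\varepsilon)K-G$.

For a function ${\cal Q}$ on $\Omega$, let $\nu({\cal Q},y)$ be the number of schemes that share with $\omega$ the values of ${\cal Q}$ and of $\lfloor2^yV\rfloor$. Call $y$ {\it full} if
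$$
\nu({\cal K},y+D)\le2^{-(1-\varepsilon/4)D}\nu({\cal K},y).
$$
Since $\nu({\cal K},y)$ is nonincreasing in $y$ and lies between $1$ and $2^{\rho m}$, each residue class modulo $D$ contains at most $(\rho+\varepsilon/2)K$ full integers.

Fix $h$, $I$ and $d\in{\cal A}\cap{\cal I}$, and put $y=h+(d-1)D$. We claim that
\begin{equation}\label{claim}
\mathbb P(\mbox{the guess for $Q_{h,I}$ is wrong and $y$ is not full})=O(m^{-3}).
\end{equation}

To prove this, fix $\omega$ and all seeds except those of the two associated markers. Let ${\cal S}$ be the set of $\omega'$ that share ${\cal P}_h$ with $\omega$ and satisfy $|\Delta V|\le2^{-y}$ for some value of these two seeds. By \eqref{linear} and \eqref{slope}, its members satisfy $|\Delta V|\le m^32^{-y}$ for all values of the two seeds.

Let $\nu'$ be the number of schemes counted by $\nu({\cal P}_h,y+D)$ whose value of $Q_{h,I}$ differs from that of $\omega$. All of them lie in ${\cal S}$. If $\omega'\in{\cal S}$ has a different value of $Q_{h,I}$, then by Lemma \ref{first} the slope of $\Delta V$ in one of the two seeds is at least $m^{-O(1)}2^{-y-D}$ in absolute value. So $\omega'$ is counted by $\nu'$ with probability at most $m^{O(1)}2^{-D}$. Therefore
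$$
\mathbb E\,\frac{\nu'}{|{\cal S}|}\le m^{O(1)}2^{-D}.
$$
For fixed seeds and random $\omega$, we also have
$$
\mathbb E\,\frac{|{\cal S}|}{\nu({\cal P}_h,y)}=O(m^3),\qquad
\mathbb E\,\frac{\nu({\cal P}_h,y)}{\nu({\cal P}_h,y+D)}\cdot\frac{\nu({\cal K},y+D)}{\nu({\cal K},y)}\le1.
$$
The first bound holds because ${\cal S}$ lies in the $O(m^3)$ classes of $({\cal P}_h,\lfloor2^yV\rfloor)$ nearest to that of $\omega$. For the second, condition on $({\cal P}_h,\lfloor2^yV\rfloor)$ and sum over the values of $\lfloor2^{y+D}V\rfloor$.

Apply Markov's inequality to these three ratios. Outside an event of probability $O(m^{-3})$, if $y$ is not full then
$$
\frac{\nu'}{\nu({\cal P}_h,y+D)}\le m^{O(1)}2^{-\varepsilon D/4}\le m^{-3}.
$$
Now consider a class of $({\cal P}_h,\lfloor2^{y+D}V\rfloor)$ in which one value of $Q_{h,I}$ has frequency at least $1-m^{-3}$. The schemes with that value for which the guess is wrong are no more numerous than the schemes with other values. This proves \eqref{claim}.

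There are at most $m^2$ triples $(h,I,d)$. So, with probability $1-o(1)$, each wrong guess for $Q_{h,I}$ forces $h+(d-1)D$ to be full for every $d\in{\cal A}\cap{\cal I}$.

Fix $I$ and a residue $h_0$ modulo $D$. Let ${\cal J}$ be the set of $j$ for which $h_0+(j-1)D$ is full. If the guess is wrong at $h=h_0+jD$, then
$$
\sum_{d\in{\cal I}}({\bf1}_{\cal A}(d)-\beta){\bf1}_{\cal J}(j+d)\ge|{\cal A}\cap{\cal I}|-\beta|{\cal J}|\ge\frac{\varepsilon\beta K}4.
$$
By Parseval's identity and \eqref{uniform}, the squares of the left-hand side add up over all $j$ to $O(\beta K^2\lambda)$. So there are $O(\lambda/\beta)$ such $j$. Summing over $I$ and $h_0$, the number of wrong guesses is
$$
O(\lambda^BD\lambda/\beta)=O(m\lambda^{-B-3})=O(r/\lambda^3).\qedhere
$$
\end{proof}

\vskip 10pt
\noindent{\bf Part 8. Completing the proof}

For $x\le K/2$, let ${\cal K}_x$ be the set of records of the atoms that do not cross both gate $x$ and gate $K-x$.

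\begin{lemma}\label{entropy}
We have $|\Omega|\le2^{(\theta+\varepsilon)m}$. If $\mu\ge1/2$, then ${\cal K}_x$ takes no value more than $2^{(2\theta x/K+2\varepsilon)m}$ times.
\end{lemma}

\begin{proof}
Since $m/r\le\lambda^B$, the occupied sites and the words at these sites can be chosen in $e^{O(r\log\lambda)}=2^{o(m)}$ ways. There are then at most $r$ choices for the inlet of each wire, which proves the first bound.

Now suppose that ${\cal K}_x$ is known. For each wire, choose a chord of which it is the first wire. If this chord has further wires, they form a second chord, starting at the foot of the bush that the first wire enters. If the first chord is recorded in ${\cal K}_x$, so is the second. The two ends of the wire then lie in segments at distance at most $2$ in the known part of the address graph. By (a), this leaves only $\lambda^{O(1)}$ choices for its inlet.

The other chosen chords run from the first $x$ segments to the last $x$ segments. Associate with each wire or chord the formal difference of its end clusters. For the wires these vectors are linearly independent, since the wires form a forest. Each chosen chord is the sum of its first wire and of wires that start later, so the chosen chords are independent too. Those not recorded in ${\cal K}_x$ therefore number at most $(2x/K+\varepsilon)r$, by (c). We allow $r$ choices for each of the corresponding wires, and $2^r$ choices for the set of these wires. This gives the second bound.
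\end{proof}

Suppose first that $\theta\ge1/2$, so that $\mu<1-\theta$. We apply Lemma \ref{decode} once, with ${\cal K}$ constant and with $x$ the least multiple of $G$ that is at least $\mu K$. No atom crosses this gate.

Suppose next that $\theta<1/2$. Put $\eta_t=\frac12(\theta+\frac12)^t$, and let $x_t$ be $\eta_tK$ rounded down to a multiple of $G$. We apply Lemma \ref{decode} with ${\cal K}$ constant at the gates $x_0$ and $K-x_0$, and obtain a list of candidates for ${\cal K}_{x_0}$. We have
$$
\eta_{t+1}-2\theta\eta_t=\Big(\frac12-\theta\Big)\eta_t>0.
$$
So, if $\varepsilon$ is small, Lemma \ref{entropy} lets us apply Lemma \ref{decode} with ${\cal K}={\cal K}_{x_t}$ at the gates $x_{t+1}$ and $K-x_{t+1}$. Each candidate for ${\cal K}_{x_t}$ then yields $e^{o(r)}$ candidates for ${\cal K}_{x_{t+1}}$. After a bounded number of rounds we have $\eta_t<1-\mu$, and then ${\cal K}_{x_t}$ contains all the records.

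In both cases, Lemma \ref{unique} shows that the seeds and $V(\omega)$ determine a list of $e^{o(r)}$ schemes which contains $\omega$ with probability $1-o(1)$. Fix seeds for which this succeeds for at least half of the schemes in $\Omega$. These schemes then have at least $|\Omega|e^{-o(r)}$ distinct values. Each value lies in $[2^m,2^{m+1})$ and has an addition chain of length at most $m+r$. Since $m^{r-Nk}=e^{o(r)}$, Lemma \ref{family} gives \eqref{goal}. This completes the proof of Theorem \ref{t1}.

\medskip
\noindent\textbf{Remark.}
The restriction $c<\frac12\log2$ arises only in Part 8. In the first round, the markers can send a given atom to only half of the digits of $n$, and our argument needs these digits to outnumber the $\theta m$ bits that describe the scheme. We do not know how to avoid this.

\end{document}
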